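\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}
\begin{document}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathbb W}
\newcommand{\Oa}{\mathcal O_{\alpha}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vs}{\vspace{5mm}}
\renewcommand{\labelenumi}{\roman{enumi})}

\begin{center}
{\Large\sc Order-degree curves of generic operators.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vs

\noindent {\bf 0. Introduction} \vs

In this paper we determine how far the degree of a generic linear
differential operator can be lowered by raising its order. Let $L$
be an operator of order $r$ with polynomial coefficients. For
$s\geqslant r$, let $d_L(s)$ be the least degree of a non-zero left
multiple of $L$ with polynomial coefficients and order at most $s$
(the cofactor may have rational coefficients). The function $d_L$
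is the {\it order-degree curve} of $L$. It often drops steeply, a
fact which has been used to shorten computations with algebraic
functions and with integrals (\cite{BCLSS}, \cite{CK}). S. Chen, M.
Jaroschek, M. Kauers and M. Singer traced this to the removable
factors of the leading coefficient, and bounded $d_L$ from above in
terms of them (\cite{CJKS}). For common left multiples there are
upper bounds of the same shape which depend only on the orders and
degrees of the given operators (\cite{BCLS}, \cite{Ka}). These
bounds fit computed examples very closely. They come from counting
equations and unknowns, however, and as far as I know it has
remained open whether they give the true curve for generic
operators. We prove that they do in two situations.

In section 1 we express the bound of \cite{CJKS} through the images
of $L$ in the rings of formal power series at its singular points.
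In section 2 we show that, whatever the removable factors are and
whatever the orders needed to remove them, the bound is an equality
for all $s$ when these images are generic. The proof uses the
Fourier transform and Schubert calculus. In section 3 we take two
generic differential operators, or two generic recurrence
operators, of orders $r_1\leqslant r_2$ and degrees $d_1\leqslant
d_2$. We prove that the curve of their least common left multiple
is exactly
\[
d(s)=d_1+d_2+\left\lfloor\frac{r_1d_2+r_2d_1}{s-r_1-r_2+1}\right\rfloor
\qquad (s\geqslant r_1+r_2),
\]
and we find the dimension of the space of common multiples for every
order and degree. This does not follow from section 2, because the
removable singularities of a common multiple are in special
position. We deform a pair of plane curves with high contact into a
pair of operators, and we microlocalize at the points of contact.
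The cases which this method leaves open are listed at the end.\vs

Apart from Weierstrass' and B\'ezout's theorems, the only results we
quote are standard facts on Schur functions and Grassmannians, for
which we refer to \cite{Fu}. We work over $\C$.\vs

\noindent {\bf 1. Removable factors and local images} \vs

\noindent The notation in sections 1 and 2 is as follows:
\begin{enumerate}
\item $\W=\C[x]\langle\partial\rangle$ is the Weyl algebra. The
degree of $U=\sum u_i(x)\partial^i\in\C(x)\langle\partial\rangle$
is the largest degree of the rational functions $u_i$. Order and
degree are both additive on products.
\item We fix $L\in\W-\{0\}$ of order $r$ and put
\[
J=\{U\in\C(x)\langle\partial\rangle\ :\ UL\in\W\}.
\]
Thus $JL$ is the Weyl closure of $L$ (\cite{Ts}). We write $J_i$ for
the set of elements of $J$ of order at most $i$.
\item The coefficients of $\partial^i$ in the elements of $J_i$ form
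a fractional ideal of $\C[x]$, with monic generator $b_i$. These
ideals increase with $i$, since $\partial J_i\subset J_{i+1}$, and
the leading coefficient of $L$ is a common denominator for them. So
$b_i=b_\infty$ is constant for large $i$. For $\alpha\in\C$ we set
\[
\lambda^{\alpha}_i=\ord_{\alpha}(b_i/b_\infty),\quad
\lambda_i=\sum_{\alpha}\lambda_i^{\alpha},\quad
c=\sum_{i\geqslant 0}\lambda_i,\quad d_\infty=\deg L+\deg b_\infty .
\]
The sequences $\lambda^\alpha$ and $\lambda$ are partitions, indexed
from $0$. If the coefficients of $L$ are coprime,
$\lambda_0^\alpha-\lambda_i^\alpha$ is the number of factors
$x-\alpha$ which can be removed from the leading coefficient by
raising the order by $i$.
\item We put $\Oa=\C[[x-\alpha]]$ and $V_\alpha=L\Oa$. We call
$V_\alpha$ the {\it local image} of $L$ at $\alpha$. In local
arguments we take $\alpha=0$ and write $\theta=x\partial$.
\end{enumerate}

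The second inequality below is the bound of \cite{CJKS}, written
with the complete list of removable factors. We include the short
proof.\vs

\noindent (1.1)\,{\bf Proposition:} {\it For all $i\geqslant 0$,}
\[
\lambda_i\ \leqslant\ d_L(r+i)-d_\infty\ \leqslant\
\left\lfloor\frac{\lambda_0+\dots+\lambda_i}{i+1}\right\rfloor .
\]

\noindent {\it Proof:} If $U\in J$ has order $i'\leqslant i$, its
leading coefficient shows that $\deg U\geqslant\deg
b_{i'}\geqslant\deg b_\infty+\lambda_i$. This is the first
inequality. The $\C[x]$-module $J_i\subset\C(x)^{i+1}$ has a
triangular basis with diagonal $b_0,\dots,b_i$. Take a basis for
which the sum of the degrees is minimal. Its vectors of leading
coefficients in $x$ are linearly independent, since a relation
would allow us to lower one degree. Hence the sum of the degrees is
the degree of the determinant, which is $(i+1)\deg
b_\infty+\lambda_0+\dots+\lambda_i$. A basis element of least degree
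gives the second inequality. $\Box$\vs

An operator with rational coefficients has no pole at $\alpha$ if
and only if it preserves $\Oa$, as one sees by applying it to $1,
x-\alpha,(x-\alpha)^2,\dots$ in turn. Therefore
\begin{equation}\label{J}
J=\{U\ :\ UV_\alpha\subset\Oa\ \mbox{ for all }\alpha\in\C\}.
\end{equation}
Descriptions of ideals of $\W$ of this kind go back to Cannings and
Holland (\cite{CH}, see also \cite{Wi}). It follows from (\ref{J})
that the function $i\mapsto d_L(r+i)-d_\infty$ depends only on the
local images.

Write $L=\sum_{a\geqslant a_0}x^ap_a(\theta)$ with $p_{a_0}\neq0$.
Since $p_{a_0}(e)\neq0$ for large integers $e$, the space $V_\alpha$
contains a power of the maximal ideal. It equals $\Oa$ if $\alpha$
is not a singular point. Let $m_\alpha$ be its codimension, and let
$v_0^\alpha<v_1^\alpha<\dots$ be the orders of vanishing of its
non-zero elements. Then $v_i^\alpha=i+m_\alpha$ for large $i$.\vs

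\noindent (1.2)\,{\bf Proposition:} {\it One has $\ord_\alpha
b_i=i-v_i^\alpha$. Consequently}
\[
\lambda_i^\alpha=m_\alpha+i-v_i^\alpha,\qquad
d_\infty=\deg L-\sum_\alpha m_\alpha .
\]

\noindent {\it Proof:} Expand a non-zero $U\in J_i$ as
$\sum_{a\geqslant a_0}x^ap_a(\theta)$, with $\deg p_a\leqslant i$
and $p_{a_0}\neq0$. If $a_0+v_i<0$, then (\ref{J}) forces $p_{a_0}$
to vanish at $v_0,\dots,v_i$, which is impossible. So
$a_0\geqslant-v_i$, and $\ord_\alpha b_i\geqslant i-v_i$.

For the opposite inequality we may assume $v_i>i$, because
$\partial^i\in J_i$. Choose $f_0,\dots,f_{i-1}\in V_\alpha$ of
orders $v_0,\dots,v_{i-1}$. Since $\theta(f)/f\in\Oa$ for every
$f\neq0$, we can kill them one after the other by an operator
$R=(\theta-g_{i-1})\cdots(\theta-g_0)$ with all $g_t\in\Oa$. Then
$x^{-v_i}R$ maps $V_\alpha$ into $\Oa$. Replacing its coefficients
by their polar parts, we get an element of $J_i$ in which the
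coefficient of $\partial^i$ is $x^{i-v_i}$. $\Box$\vs

\noindent (1.3)\,{\bf Proposition:} {\it Let $\Sigma\subset\C$ be
finite, and for $\alpha\in\Sigma$ let $V_\alpha\subset\Oa$ be any
subspace containing $(x-\alpha)^N\Oa$. There is an operator
$L\in\W$ with these local images and with no singular point in
$\C-\Sigma$.}\vs

\noindent {\it Proof:} Work first at one point $\alpha$. Let $p_0$
be the monic polynomial whose roots are the integers $e\geqslant0$
missing from the sequence $(v_i)$. For the other $e<N$, choose a
polynomial $f_e=x^e+\dots\in V_\alpha$ of order $e$ and degree less
than $N$. For the missing $e$ put $f_e=0$. By interpolation there
are polynomials $p_1,\dots,p_{N-1}$ such that $L_\alpha=\sum_a
x^ap_a(\theta)$ maps $x^e$ to $p_0(e)f_e$ for all $e<N$. Any
operator in $L_\alpha+x^N\C[x]\langle\theta\rangle$ maps $\Oa$ into
$V_\alpha$, and sends every $x^e$ to $p_0(e)x^e$ plus higher terms.
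Its image is therefore $V_\alpha$.

Now let $n$ exceed the orders of all the $L_\alpha$. Take $L$ of
order $n$, with leading coefficient
$\prod_{\alpha}(x-\alpha)^{N+n}$, and with its other coefficients
congruent to those of $L_\alpha$ modulo $(x-\alpha)^{N+n}$ for every
$\alpha\in\Sigma$. $\Box$\vs

\noindent {\bf 2. The generic curve with given removable factors} \vs

Fix a finite set $\Sigma$ and the sequences $(v_i^\alpha)$,
$\alpha\in\Sigma$. By (1.2) this fixes the partitions
$\lambda^\alpha$, and arbitrary partitions can be obtained in this
way. Choose $N$ larger than all the missing integers. The families
$(V_\alpha)_{\alpha\in\Sigma}$ of subspaces
$V_\alpha\supset(x-\alpha)^N\Oa$ with the given orders of vanishing
form a product of Schubert cells $\mathcal C\cong\C^{\,c}$. By
(1.3), every point of $\mathcal C$ is the family of local images of
an operator.\vs

\noindent {\bf Theorem}\ (exactness of the bound): {\it There is a
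dense Zariski open subset $\mathcal C^{\circ}\subset\mathcal C$ with
the following property. If the local images of $L$ at the points of
$\Sigma$ form a point of $\mathcal C^\circ$, and $V_\alpha=\Oa$ for
$\alpha\notin\Sigma$, then for all $i\geqslant0$}
\[
d_L(r+i)=d_\infty+
\left\lfloor\frac{\lambda_0+\dots+\lambda_i}{i+1}\right\rfloor .
\]

\noindent {\it Proof:} Fix $i$, and let $j$ be the integer part in
the formula. By (1.1) there is nothing to prove if $j=0$, and in
particular if $i\geqslant c$. So only finitely many $i$ matter, and
we may treat them separately and assume $j\geqslant1$.\vs

\noindent {\bf Step 1:} {\it Fourier transform.} Put
$q=\prod_{\alpha\in\Sigma}(x-\alpha)^N$, $k_\alpha=N-m_\alpha$ and
$k=\sum k_\alpha$. By (\ref{J}), $U\in J$ if and only if $P=Uq$
belongs to $\W$ and annihilates, for every $\alpha\in\Sigma$, the
subspace $q^{-1}V_\alpha/\Oa$ of the $\W$-module
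$\C((x-\alpha))/\Oa$. By (1.2),
\[
\deg UL=d_\infty+\deg P-k .
\]
The map $f\mapsto\operatorname{Res}_{x=\alpha}f(x)e^{xz}dx$
identifies $\C((x-\alpha))/\Oa$ with $\C[z]e^{\alpha z}$. It turns
$x$ into $\partial_z$ and $\partial$ into $-z$. The image of
$q^{-1}V_\alpha/\Oa$ is $E_\alpha e^{\alpha z}$, where $E_\alpha$ is
a space of polynomials with a basis of degrees
\[
N-1-v_t^\alpha=\lambda_t^\alpha+k_\alpha-1-t\qquad(0\leqslant t<k_\alpha).
\]
Thus $\mathcal C$ is identified with the set of $k$-dimensional
spaces of functions $E=\bigoplus E_\alpha e^{\alpha z}$ having these
degrees. The inequality $d_L(r+i)\geqslant d_\infty+j$ becomes the
following condition:
\begin{itemize}
\item[$(\ast)$] No non-zero operator in $z$ of order at most $k+j-1$,
with polynomial coefficients of degree at most $i$, annihilates $E$.
\end{itemize}
This says that a certain matrix of regular functions on $\mathcal C$
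is injective, so it is a Zariski open condition. We have to find one
$E$ which satisfies it.\vs

\noindent {\bf Step 2:} {\it Let $\nu=(\nu_1,\dots,\nu_p)$ be a
partition of $c$ dominated by $\lambda$, and let $z_1,\dots,z_p\in\C$
be distinct. There is an $E\in\mathcal C$ which contains, for each
$b$, a non-zero function vanishing to order at least $k+\nu_b-1$ at
$z_b$.}\vspace{3mm}

We combine intersection numbers with the degree of the Wronskian, as
Eisenbud and Harris did for spaces of polynomials (\cite{EH}; for
spaces of functions like ours, cf. \cite{MTV}). Let $X=\prod
X_\alpha$ be the closure of $\mathcal C$ in the product of the
Grassmannians of $k_\alpha$-planes in $\C[z]_{<N}$. Let $\mathcal
S=\bigoplus\mathcal S_\alpha$ be the tautological bundle, and
evaluate symmetric functions on Chern roots. The Schur function
$s_\mu(\mathcal S_\alpha^*)$ has integral $1$ over the Schubert
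variety $X_\alpha$ if $\mu=\lambda^\alpha$, and $0$ otherwise
(\cite[\S 9.4]{Fu}). Hence, if $h_m$ denotes the complete symmetric
function,
\[
\int_X h_{\nu_1}(\mathcal S^*)\cdots h_{\nu_p}(\mathcal S^*)
=\Big\langle h_{\nu_1}\cdots h_{\nu_p}\,,\
\prod_\alpha s_{\lambda^\alpha}\Big\rangle ,
\]
where the Schur functions are orthonormal for $\langle\ ,\,\rangle$.
The product $\prod s_{\lambda^\alpha}$ is a sum of Schur functions,
one of which is $s_\lambda$. So the integral is at least the Kostka
number $K_{\lambda\nu}$, which is positive because $\lambda$
dominates $\nu$ (\cite[Ch. 2, 5 and 6]{Fu}).

Let $X_b\subset X$ be the open set where no non-zero element of $E$
vanishes to order $k+\nu_b-1$ or more at $z_b$. On $X_b$, the Taylor
coefficients at $z_b$ embed $\mathcal S$ in a trivial bundle with a
quotient of rank $\nu_b-1$. The class $h_{\nu_b}(\mathcal S^*)$ is
the $\nu_b$-th Chern class of this quotient, so it vanishes on
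$X_b$. If the $X_b$ covered $X$, the product of these classes would
be zero. Hence some $E\in X$ lies in none of them.

It remains to see that $E\in\mathcal C$. The Wronskian of $E$ is an
exponential times a non-zero polynomial. This polynomial vanishes to
order at least $\nu_b$ at $z_b$, so its degree is at least $c$. Take
in each $E_\alpha$ a basis $(f_{\alpha,t})$ with distinct degrees,
and expand the Wronskian along the corresponding blocks of columns.
The polynomial becomes a linear combination of products
$\prod_\alpha\det(f_{\alpha,t}^{(n_{\alpha,u})})_{t,u}$, in which
the orders of derivation $n_{\alpha,u}$ are distinct for each
$\alpha$. Its degree is therefore at most
\[
\sum_\alpha\Big(\sum_t\deg f_{\alpha,t}-\binom{k_\alpha}{2}\Big).
\]
This number is the dimension of the cell containing $E$, and it is
less than $c$ on $X-\mathcal C$. So $E\in\mathcal C$.\vs

\noindent {\bf Step 3:} {\it Condition $(\ast)$ can be satisfied.}
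Let $\nu$ consist of $i+1$ parts equal to $j$, followed by
$c-j(i+1)$ parts equal to $1$. Since $\lambda$ is non-increasing, we
have $\lambda_0+\dots+\lambda_t\geqslant(t+1)j$ for $t\leqslant i$.
Every later non-zero part of $\lambda$ is at least $1$, so $\lambda$
dominates $\nu$. Take $E$ as in step 2, and suppose a non-zero
operator of order at most $k+j-1$ annihilates it. At each of
$z_1,\dots,z_{i+1}$ this operator has a non-zero solution with
vanishing Cauchy data, so its leading coefficient vanishes there.
That coefficient thus has degree at least $i+1$, which proves
$(\ast)$. $\Box$\vs

\noindent {\it Remark:} Genericity cannot be dropped. Let
$\Sigma=\{0\}$ and let $V_0$ be the closed span of the monomials
$x^{v_t}$. Then $x^{-v_i}\prod_{t<i}(\theta-v_t)\in J_i$, and so
$d_L(r+i)=d_\infty+\lambda_i$ for all $i$. Hence, for every
partition $\lambda$, each of the two bounds in (1.1) is the exact
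curve of some operator.\vs

\noindent {\bf 3. Common multiples of two generic operators} \vs

In this section $A$ denotes either the Weyl algebra or the algebra
$\C[x]\langle S\rangle$ of recurrence operators, where $Sx=(x+1)S$.
We write $A_{s,d}$ for the space of operators of order at most $s$
and degree at most $d$. We fix integers
\[
1\leqslant r_1\leqslant r_2,\qquad 0\leqslant d_1\leqslant d_2,
\]
and from now on $c=r_1d_2+r_2d_1$. A pair $L_1\in A_{r_1,d_1}$,
$L_2\in A_{r_2,d_2}$ is called {\it generic} if its coefficients are
algebraically independent over $\mathbb Q$. We check first that
rational cofactors give nothing new.\vs

\noindent (3.1)\,{\bf Lemma:} {\it Let $L$ be a member of a generic
pair. If $U$ has rational coefficients and $UL\in A$, then $U\in
A$.}\vs

\noindent {\it Proof:} Let $\ell_0,\dots,\ell_r\in\C[x]$ be the
coefficients of $L$. In the differential case, each root $\alpha$ of
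$\ell_r$ is simple, and $\ell_{r-1}(\alpha)/\ell_r'(\alpha)$ is not
an integer. Then $L(x-\alpha)^e$ has order exactly $e-r+1$ at
$\alpha$ for every $e\geqslant r-1$. So $V_\alpha=\Oa$ for all
$\alpha$, and (\ref{J}) applies.

In the recurrence case, $UL=\sum u_t(x)\ell_s(x+t)S^{t+s}$. Suppose
some $u_t$ has a pole at $\kappa$, and let $t_0$, $t_1$ be the least
and the greatest such index. The coefficients of $S^{t_0}$ and
$S^{t_1+r}$ show that $\ell_0(\kappa+t_0)=\ell_r(\kappa+t_1)=0$. This
contradicts genericity. $\Box$\vs

\noindent {\bf Theorem}\ (common multiples): {\it Let $L_1,L_2$ be a
generic pair, and put $i=s-r_1-r_2$, $j=d-d_1-d_2$. The space of
common left multiples of $L_1$ and $L_2$ in $A_{s,d}$ is zero if
$i<0$ or $j<0$. Otherwise its dimension is
\[
\max\{\,0,\ (i+1)(j+1)-c\,\}.
\]
In particular, the order-degree curve of their least common left
multiple is $d_1+d_2+\lfloor c/(s-r_1-r_2+1)\rfloor$.}\vs

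For the proof we need two results on plane curves and one on
microlocalization. Let $B_{s,d}\subset\C[x,y]$ be the space of
polynomials of degree at most $s$ in $y$ and at most $d$ in $x$. An
{\it arc of length $n$} at a point $(\alpha,\beta)$ is a graph
$y=g(x)$ through that point, taken modulo $(x-\alpha)^n$. A
polynomial $w$ vanishes on it if $w(x,g(x))\equiv0$ modulo
$(x-\alpha)^n$. The arcs of length $n$ form an affine space of
dimension $n+1$. The first result is known (\cite{CM}).\vs

\noindent (3.2)\,{\bf Lemma:} {\it Let $F\subset\C[x,y]$ be a
finite-dimensional subspace. For a dense Zariski open set of
families of arcs of lengths $n_1,\dots,n_m$, the elements of $F$
which vanish on all the arcs form a space of dimension
$\max\{0,\dim F-\sum n_\nu\}$.}\vs

\noindent {\it Proof:} The condition is open, so one example
suffices. Restriction to the curve $y=e^x$ is injective on $F$. At a
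point where the Wronskian of the restricted functions is not zero,
the arc of length $n_1$ of this curve imposes $\min\{n_1,\dim F\}$
conditions. Repeat with the remaining subspace. $\Box$\vs

Let $\sigma=(\sigma_1,\sigma_2)\in B_{r_1,d_1}\times B_{r_2,d_2}$,
and let $q$ be an isolated common zero, of intersection multiplicity
$n$. Assume that one of the two curves, which we call $C$, is smooth
at $q$. Choose one of the coordinates $x,y$ which is a local
parameter on $C$. For $\sigma'$ close to $\sigma$, the corresponding
curve is, near $q$, a graph over this coordinate, and the other
polynomial has $n$ zeros on that graph. Let $P(\sigma')$ be the
monic polynomial in the chosen coordinate which has these zeros. Let
$z(\sigma')$ be the other coordinate of the point of the graph lying
over their mean. Both depend holomorphically on $\sigma'$.\vs

\noindent {\it Definition:} The pair $\sigma$ is {\it free} if
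\begin{enumerate}
\item $\sigma_1$ and $\sigma_2$ are coprime and have exactly the
degrees $(r_1,d_1)$, $(r_2,d_2)$;
\item their common zeros $q_1,\dots,q_m$ lie off the line $y=0$, are
of the kind just described, and have multiplicities $n_\nu$ with
$\sum n_\nu=c$;
\item for some choice of curves $C_\nu$ and of coordinates, the map
$\sigma'\mapsto(P_\nu(\sigma'),z_\nu(\sigma'))_{\nu}$ is a
submersion at $\sigma$.
\end{enumerate}
By iii), a free pair can be deformed so that the points $q_\nu$ move
to arbitrary nearby positions and keep their multiplicities. The
deformed pair is still free.\vs

\noindent (3.3)\,{\bf Proposition:} {\it Free pairs exist.}\vs

\noindent {\it Proof:} Put $e=d_2-d_1$. Choose $p_1,p_2\in\C[x]$ of
degree $d_1$ such that $xp_1p_2$ has simple roots, and start from
\[
\sigma^0_1=p_1(x)\,(y-1)^{r_1},\qquad
\sigma^0_2=x^e\,p_2(x)\,(y-2)^{r_2}.
\]
All pairs close to $\sigma^0$ satisfy i). For each root $\alpha$ of
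$p_1$, the first curve is smooth at $(\alpha,2)$, and the
multiplicity there is $r_2$. For each root $\gamma$ of $p_2$, the
second curve is smooth at $(\gamma,1)$, and the multiplicity is
$r_1$. With $y$ as local parameter we get functions
$P_\alpha,z_\alpha,P_\gamma,z_\gamma$.

If $e>0$ we add two more functions. Let $Q(\sigma)$ be the monic
polynomial proportional to $\sigma_1(0,y)$, and let $R(\sigma)$ be
the remainder of $\sigma_2$ on division by $\sigma_1$ in
$(\C[x]/(x^e))[y]$. Up to non-zero constant factors, the derivatives
at $\sigma^0$ in the direction $(\tau_1,\tau_2)$ are
\begin{align*}
dR&=\tau_2 \bmod (x^e,(y-1)^{r_1}), &
dP_\alpha&=\tau_2(\alpha,y)\bmod (y-2)^{r_2},\\
dQ&=\tau_1(0,y)\bmod (y-1)^{r_1}, &
dP_\gamma&=\tau_1(\gamma,y)\bmod (y-1)^{r_1}.
\end{align*}
We can now prescribe all the derivatives in turn. Each of the
following families of directions leaves unchanged those which are
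already prescribed.
\begin{itemize}
\item[a)] The directions $(0,\tau_2)$ give any $dR$, since
$r_2\geqslant r_1$.
\item[b)] The directions $(0,x^e\tau)$ with $\tau\in B_{r_2,d_1}$ give
any $(dP_\alpha)_\alpha$, by interpolation at $d_1$ values of $x$.
\item[c)] The directions $(\tau_1,0)$ give any $(dP_\gamma)_\gamma$ and
$dQ$, by interpolation at $d_1+1$ values of $x$.
\item[d)] The directions $(g_1(x)(y-1)^{r_1},\,x^eg_2(x)(y-2)^{r_2})$
give $dz_\alpha=-g_1(\alpha)/p_1'(\alpha)$ and
$dz_\gamma=-g_2(\gamma)/p_2'(\gamma)$, which are arbitrary.
\end{itemize}
So all these functions together form a submersion near $\sigma^0$.
If $e=0$, the pair $\sigma^0$ is free.

If $e>0$, choose $\sigma$ close to $\sigma^0$ with the same
$P_\alpha,z_\alpha,P_\gamma,z_\gamma$, with $R=0$, and such that $Q$
has simple roots $\beta_1,\dots,\beta_{r_1}$. Near $(0,\beta_k)$ the
first curve is a graph $y=\eta_k(x)$. For $\sigma$ and all nearby
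pairs,
\[
\sigma_2(x,\eta_k(x))\equiv R(x,\eta_k(x))\pmod{x^e}.
\]
Thus the multiplicity at $(0,\beta_k)$ is at least $e$. Since
$d_1r_2+d_1r_1+r_1e=c$, B\'ezout's theorem on $\mathbb
P^1\times\mathbb P^1$ shows that it equals $e$ and that there are no
other common zeros. This gives ii).

Take $x$ as local parameter at these points. The congruence shows
that, at $\sigma$, the derivative $dP_k$ is $dR(x,\eta_k(x))$ times
a unit of $\C[x]/(x^e)$. As the $\beta_k$ are distinct, prescribing
$dR$ is the same as prescribing all the $dP_k$. Moreover
$dz_k-d\beta_k$ is determined by $dP_k$, and prescribing $dQ$ is the
same as prescribing all the $d\beta_k$. This gives iii). $\Box$\vs

We next deform $\C[x,y]$ into $A$. Put $b(y)=1$ in the differential
case and $b(y)=y$ in the recurrence case. Let $A_\hbar$ be
$\C[[\hbar]][x,y]$ with the product
\[
u\ast v=\sum_{k\geqslant0}\frac{\hbar^k}{k!}\,
(b(y)\partial_y)^k u\cdot\partial_x^k v .
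\]
Over the field $\C((\hbar))$, this algebra is obtained from $A$ by
extension of scalars. Indeed, in the first case $y/\hbar$ plays the
role of $\partial$, and in the second $x/\hbar$ and $y$ play the
roles of $x$ and $S$. These identifications preserve orders and
degrees. We call the reduction of an element modulo $\hbar$ its
{\it symbol}, and from now on we omit the sign $\ast$.

Let $q=(\alpha,\beta)$ be a common zero of a free pair $\sigma$, of
multiplicity $n$. To fix notation, assume that $C$ is the curve
$\sigma_1=0$; otherwise exchange the indices in what follows. Let
$t$ be the chosen local parameter, $x-\alpha$ or $y-\beta$. The same
product formula makes
\[
\mathcal E_q=\C[[x-\alpha,y-\beta,\hbar]]
\]
into a ring containing $A_\hbar$, in which $\C[[t,\hbar]]$ is a
commutative subring. Let $L_1,L_2\in A_\hbar$ have symbols
$\sigma_1,\sigma_2$. We describe the microlocalization
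$\mathcal M=\mathcal E_q/\mathcal E_qL_1$ by division, as is done
for microdifferential operators in \cite[Ch. 4]{Bj} and
\cite[\S 1]{GL}. Apply Weierstrass division to the coefficients of
$1,\hbar,\hbar^2,\dots$ in turn. This writes every element of
$\mathcal E_q$ uniquely as $GL_1+g$, with $G\in\mathcal E_q$ and
$g\in\C[[t,\hbar]]$. So $\mathcal M$ is free of rank one over
$\C[[t,\hbar]]$. By Weierstrass preparation there is a unique
expression
\begin{equation}\label{prep}
L_2=GL_1+\Pi\,\varepsilon ,
\end{equation}
where $\varepsilon\in\C[[t,\hbar]]$ is a unit and
$\Pi\in\C[[\hbar]][t]$ is monic of degree $n$, with symbol $t^n$.

Define $\xi\in\mathcal E_q$ by $\xi=-b(y)^{-1}(x-\alpha)$ if
$t=y-\beta$, and by $\xi=\int_\beta^y dy/b(y)$ if $t=x-\alpha$. In
both cases $[\xi,t]=\hbar$. Let $X_0$ be the symbol of $\xi$ minus
its restriction to $C$, the latter being regarded as a series in
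$t$. Then $(t,X_0)$ are formal coordinates at $q$, and $X_0=0$ is an
equation of $C$. These coordinates depend only on $\sigma$, and not
on $L_1,L_2$.

The next proposition is the main point of the proof. The two symbols
meet along an arc which lies on $C$, but the operators can be made
to impose conditions along any arc transversal to $C$.\vs

\noindent (3.4)\,{\bf Proposition:} {\it Let
$\Phi(X)=\sum_{k=2}^n\varphi_kX^k\in\C[X]$, and assume that
\begin{equation}\label{appell}
\Pi=\exp\big(\hbar^{-1}\Phi(\hbar\partial_t)\big)\,t^n .
\end{equation}
If $U\in\mathcal E_q$ and $UL_2\in\mathcal E_qL_1$, then the symbol
of $U$ vanishes to order at least $n+1$ at $q$ along the curve
$t=-\Phi'(X_0)$.}\vs

\noindent {\it Proof:} Identify $\mathcal M$ with $\C[[t,\hbar]]$ by
taking the class of $\varepsilon$ as basis. Then the class of $L_2$
is $\Pi$, and the hypothesis says that $U\Pi=0$. In $\mathcal M$ we
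have $\xi\varepsilon=g\varepsilon$ for some $g\in\C[[t,\hbar]]$. The
element $X=\xi-g$ has symbol $X_0$, kills the basis element and
satisfies $[X,t]=\hbar$. So it acts as $\hbar\partial_t$. Every
element of $\mathcal E_q$ is a formal series in $\hbar$, $t$ and
$X$.

The operator $T=\exp(\hbar^{-1}\Phi(\hbar\partial_t))$ is a
continuous automorphism of the space $\C[[t,\hbar]]$, because its
exponent is divisible by $\hbar$. We have $T^{-1}XT=X$ and
$T^{-1}tT=t-\Phi'(X)$. Hence $T^{-1}UT$ is the action of an element
\[
U'=\sum_{k,l\geqslant0}u_{kl}(\hbar)\,t^kX^l\in\mathcal E_q .
\]
If $u(t,X_0)$ is the symbol of $U$, that of $U'$ is
$u(t-\Phi'(X_0),X_0)$. Now $U't^n=0$. For $0\leqslant m\leqslant n$,
the coefficient of $t^{n-m}$ in this equation is
\[
\sum_{k=0}^{n-m}u_{k,k+m}(\hbar)\,\hbar^{k+m}\,
\frac{n!}{(n-k-m)!}=0 .
\]
Dividing by $\hbar^m$ and setting $\hbar=0$, we get $u_{0m}(0)=0$.
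Thus $u(-\Phi'(X_0),X_0)$ is divisible by $X_0^{n+1}$. $\Box$\vs

\noindent {\it Proof of the theorem:} Put $\rho=\max\{0,\dim
B_{i,j}-c\}$, where $B_{i,j}=0$ if $i<0$ or $j<0$.\vs

\noindent {\bf Step 1:} {\it Reduction to one example.} By (3.1), the
space of common multiples is isomorphic to the kernel of
\[
A_{s-r_1,d-d_1}\oplus A_{s-r_2,d-d_2}\longrightarrow A_{s,d},\qquad
(U_1,U_2)\mapsto U_1L_1-U_2L_2 .
\]
For $i,j\geqslant0$, the dimension of the source minus that of the
target is $(i+1)(j+1)-c$. So the kernel always has dimension at
least $\rho$. The entries of the matrix of this map are linear
forms, with integer coefficients, in the coefficients of $L_1$ and
$L_2$. The rank for a generic pair is therefore at least the rank
for any pair over any field of characteristic zero. It suffices to
find one pair over $\C((\hbar))$ whose kernel has dimension at most
$\rho$.\vs

\noindent {\bf Step 2:} {\it Choice of the symbols.} Apply (3.2) to
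$F=B_{i,j}$ and to the multiplicities $n_\nu$ of a free pair
$\sigma$. The base points of the families of arcs given by (3.2)
fill a dense open subset of $(\C^2)^m$. After a small deformation of
$\sigma$, we may assume that $(q_1,\dots,q_m)$ lies in it. A general
family of arcs $\Gamma_\nu$ of length $n_\nu$ at the points $q_\nu$
then has two properties:
\begin{itemize}
\item[a)] the elements of $B_{i,j}$ vanishing on all the $\Gamma_\nu$
form a space of dimension $\rho$;
\item[b)] $\Gamma_\nu$ is transversal to $C_\nu$ whenever
$n_\nu\geqslant2$.
\end{itemize}
By b), in the coordinates $(t,X_0)$ at $q_\nu$ the arc $\Gamma_\nu$
is given by $t=-\Phi_\nu'(X_0)$ modulo $X_0^{n_\nu}$, for a
polynomial $\Phi_\nu$ as in (3.4). (If $n_\nu=1$, take
$\Phi_\nu=0$.)\vs

\noindent {\bf Step 3:} {\it There are $L_k\in B_{r_k,d_k}[[\hbar]]$
with symbols $\sigma_k$, $k=1,2$, such that {\rm(\ref{appell})}
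holds at every $q_\nu$, with $\Phi=\Phi_\nu$.} The right hand side
of (\ref{appell}) is monic of degree $n_\nu$, with symbol
$t^{n_\nu}$. So $L_k=\sigma_k$ is a solution modulo $\hbar$. Assume
we have a solution modulo $\hbar^l$, $l\geqslant1$, and replace
$L_k$ by $L_k+\hbar^l\tau_k$. By uniqueness, $G$, $\varepsilon$ and
$\Pi$ in (\ref{prep}) do not change modulo $\hbar^l$. Modulo
$\hbar^{l+1}$ they change by $\hbar^l\dot G$,
$\hbar^l\dot\varepsilon$ and $\hbar^l\dot\Pi$, where
\[
\tau_2=\dot G\,\sigma_1+G_0\,\tau_1+t^{n}\,\dot\varepsilon+
\varepsilon_0\,\dot\Pi .
\]
Here the products are commutative, and $G_0$, $\varepsilon_0$ are
the symbols of $G$, $\varepsilon$. The same equation is obtained by
differentiating the commutative division and preparation at
$\sigma$. Hence $\dot\Pi=dP_\nu(\tau_1,\tau_2)$. Since $\sigma$ is
free, we can choose $(\tau_1,\tau_2)$ so as to correct the
coefficient of $\hbar^l$ at all the points $q_\nu$ at once.
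Induction on $l$ gives $L_1$ and $L_2$.\vs

\noindent {\bf Step 4:} {\it The kernel for this pair has dimension
at most $\rho$.} Consider the $\C[[\hbar]]$-module of pairs $U_k\in
B_{s-r_k,d-d_k}[[\hbar]]$ with $U_1L_1=U_2L_2$. It is a saturated
submodule of a free module of finite rank. So its rank is the
dimension of the space of its symbols $(u_1,u_2)$. These satisfy
$u_1\sigma_1=u_2\sigma_2$. As $\sigma_1$ and $\sigma_2$ are coprime
and have exactly the given degrees,
\[
u_1=w\,\sigma_2,\qquad u_2=w\,\sigma_1\qquad\mbox{for a unique }
w\in B_{i,j}.
\]
Let $q_\nu$ be a point at which $C_\nu$ is the curve $\sigma_1=0$.
By (3.4), $w\sigma_1$ vanishes to order at least $n_\nu+1$ along
$t=-\Phi_\nu'(X_0)$. But $\sigma_1$ is a unit times $X_0$, so it
vanishes there to order exactly one. Hence $w$ vanishes on
$\Gamma_\nu$. At the other points the same argument applies with the
indices exchanged. By a) of step 2, the polynomials $w$ form a space
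of dimension at most $\rho$, and the theorem follows. $\Box$\vs

\noindent {\bf Corollary:} {\it Let $L_1,L_2$ be a generic pair of
operators, both of order $r$ and degree $\delta$. If they have a
non-zero common left multiple of order $s$ and degree $d$, then
\[
(s+1)(d+1)>(6+4\sqrt2\,)\,r\delta ,
\]
and the constant is best possible.}\vs

\noindent {\it Proof:} We have $(s+1)(d+1)=(2r+u)(2\delta+v)$, where
$u=i+1$ and $v=j+1$ are positive and $uv>2r\delta$. The inequality
between arithmetic and geometric means gives the bound. It is
approached when $r,\delta\to\infty$ and $u$, $v$ are the least
integers above $\sqrt2\,r$ and $\sqrt2\,\delta$. $\Box$\vs

\noindent {\it Remarks:} i) For fixed $s$ and $d$, step 1 shows that
the formula for $\dim(AL_1\cap AL_2\cap A_{s,d})$ holds on a dense
Zariski open set of pairs, over any field of characteristic
zero.\vspace{3mm}

ii) The proof needs at least $c$ free coefficients in step 3. They
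need not be available when one operator has the larger order and the
other the larger degree, or when there are three or more operators.
I do not know whether the count of equations and unknowns is exact
in those cases. The bounds of \cite{CK} for telescopers are not
covered either.\vs

\begin{footnotesize}
\begin{thebibliography}{99}

\bibitem{Bj} J.-E. Bj\"ork, {\it Rings of differential operators}.
North-Holland, 1979.

\bibitem{BCLSS} A. Bostan, F. Chyzak, G. Lecerf, B. Salvy, \'E.
Schost, {\it Differential equations for algebraic functions}. Proc.
ISSAC 2007.

\bibitem{BCLS} A. Bostan, F. Chyzak, Z. Li, B. Salvy, {\it Fast
computation of common left multiples of linear ordinary differential
operators}. Proc. ISSAC 2012.

\bibitem{CH} R. Cannings, M. Holland, {\it Right ideals of rings of
differential operators}. J. Algebra 167 (1994).

\bibitem{CJKS} S. Chen, M. Jaroschek, M. Kauers, M. F. Singer, {\it
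Desingularization explains order-degree curves for Ore operators}.
Proc. ISSAC 2013.

\bibitem{CK} S. Chen, M. Kauers, {\it Trading order for degree in
creative telescoping}. J. Symbolic Comput. 47 (2012).

\bibitem{CM} C. Ciliberto, R. Miranda, {\it Interpolation on
curvilinear schemes}. J. Algebra 203 (1998).

\bibitem{EH} D. Eisenbud, J. Harris, {\it Divisors on general curves
and cuspidal rational curves}. Invent. Math. 74 (1983).

\bibitem{Fu} W. Fulton, {\it Young tableaux}. Cambridge University
Press, 1997.

\bibitem{GL} R. Garc\'{\i}a L\'opez, {\it Microlocalization and
stationary phase}. Asian J. Math. 8 (2004).

\bibitem{Ka} M. Kauers, {\it Bounds for D-finite closure
properties}. Proc. ISSAC 2014.

\bibitem{MTV} E. Mukhin, V. Tarasov, A. Varchenko, {\it Spaces of
quasi-exponentials and representations of $\mathfrak{gl}_N$}. J.
Phys. A 41 (2008).

\bibitem{Ts} H. Tsai, {\it Weyl closure of a linear differential
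operator}. J. Symbolic Comput. 29 (2000).

\bibitem{Wi} G. Wilson, {\it Bispectral commutative ordinary
differential operators}. J. Reine Angew. Math. 442 (1993).

\end{thebibliography}
\end{footnotesize}

\end{document}
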